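\documentclass{amsart}
\usepackage{amssymb}

\def\CC{\mathbb C}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cO{\mathcal O}
\def\Ld{\operatorname{Ld}}\def\gr{\operatorname{gr}}
\def\init{\operatorname{in}}\def\GKdim{\operatorname{GKdim}}
\def\Pic{\operatorname{Pic}}\def\Hom{\operatorname{Hom}}
\def\Mod{{\sf Mod}\,}\def\GrMod{{\sf GrMod}\,}\def\Projnc{{\sf Proj_{nc}}\,}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{pf}{\begin{proof}}{\end{proof}}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum projective space bundles that are not birationally ruled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
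Artin's conjecture predicts that a non-commutative projective surface is birationally ruled unless its function field is finite over its center. We show that this dichotomy fails in every dimension $n\ge3$. The examples are smooth quantum $\PP^2$-bundles over orbifolds. Their function fields have trivial center and contain no ruled subfield of finite index. The same conclusion holds for a smooth cyclic quotient of a quantum $\PP^4$, so the dichotomy also fails for noetherian connected graded domains.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A projective space bundle of positive relative dimension over a variety is birational to a $\PP^1$-bundle. In this paper we show that this is false for the quantum projective space bundles of Mori and Smith \cite{MS}.

The question arises from the classification of non-commutative varieties. Artin's conjecture \cite{A}, as paraphrased in \cite{CN1}, says that a non-commutative surface is birationally ruled or has a function field that is finite over its center. Each entry on Artin's list that is not finite over its center comes from a quantum ruled surface (see \cite{V1}, \cite{V2}, \cite{R}). If non-commutativity always forced a ruling, one could hope to classify function fields by induction on the dimension. We show that this already fails for threefolds.

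For each $n\ge3$ we construct a smooth quantum $\PP^2$-bundle of dimension $n$ whose function field $D$ has center $\CC$, and such that {\it no division subalgebra of finite index in $D$ is ruled} (Theorem \ref{thm.bundle}). The base of a ruling may be any division algebra of smaller dimension. When $n=3$ the bundle lies over a weighted projective line, and it has no rational fibration over any surface, commutative or not. These bundles are projective over their bases, but we do not claim that they have connected graded coordinate rings of the expected growth. For an example with such a ring we go to dimension four, and take the invariants of a cyclic permutation of five skew-commuting variables (Theorem \ref{thm.graded}). Both results follow from a general obstruction, Theorem \ref{thm.main}. Artin's conjecture for surfaces is not affected.

We know of no earlier examples of this kind. The closest work concerns the weaker property of irrationality. Premet's counterexamples to the Gelfand--Kirillov conjecture \cite{P} rest on the irrationality of a commutative field. Our obstruction is different in nature: the commutative limits of our threefold and fourfold are rational. In dimension two, Fryer \cite{F} showed that the fixed fields of finite groups of monomial automorphisms of the $q$-division ring are again $q$-division rings, hence ruled.

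\section{Terminology and notation}

We work over $\CC$. A division subalgebra $D\subset D'$ has {\sf finite index} if $D'$ has finite dimension as a left $D$-module.

\subsection{Function fields \cite{A}}
If $R$ is a connected graded Ore domain, the {\sf function field} of $\Projnc R$ is the degree zero part of the graded quotient ring of $R$. The function field of a bundle is defined in the same way, using the graded ring at the generic point of the base.

\subsection{Dimension \cite{Z}}
\label{sect.Ld}
We measure dimension by Zhang's {\sf lower transcendence degree}. For the infinite dimensional domains $R$ that concern us, $\Ld R$ is the supremum of the numbers $d$ for which there are a finite dimensional subspace $V\ni1$ and a constant $c>0$ such that
\begin{equation}
\label{eq.VDI}
\dim VW\ge \dim W+c(\dim W)^{(d-1)/d}
\end{equation}
for all non-zero finite dimensional $W\subset R$. We use the following results from \cite{Z}.
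\begin{enumerate}
\item For a commutative field, $\Ld$ is the transcendence degree.
\item If $R$ is an Ore domain with division ring of fractions $D$, then $\Ld D=\Ld R\le\GKdim R$.
\item If $E\subset D$ are division algebras, then $\Ld E\le \Ld D$.
\item $\Ld E[t;\sigma,\delta]\ge\Ld E+1$, where $\sigma$ is an automorphism of $E$ and $\delta$ is a $\sigma$-derivation.
\end{enumerate}
In particular, the function field of a connected graded domain of GK dimension $m+1$ has $\Ld\le m$.

\subsection{Fibrations}
Let $E$ and $E'$ be division subalgebras of a division algebra $D$. A {\sf finite $E$-$E'$-bimodule in $D$} is a non-zero subspace $W\subset D$ that satisfies $EWE'=W$ and has finite dimension over $E$ on the left and over $E'$ on the right. We say that $D$ is {\sf fibered over $E$} if every finite subset of $D$ lies in a finite $E$-$E'$-bimodule in $D$, for some $E'$ that may depend on the subset.

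A commutative field is fibered over each of its subfields, so this notion extends that of a dominant rational map.

\subsection{Rulings}
\label{sect.rulings}
A {\sf curve fibration} of $D$ is a family of subspaces $V_{ij}\subset D$, $0\le i\le j$, such that
\begin{enumerate}
\item each $E_i:=V_{ii}$ is a division subalgebra, $V_{ij}$ is a finite $E_i$-$E_j$-bimodule, and $V_{ij}V_{jl}\subset V_{il}$;
\item there are constants $d>0$ and $c$ with $|\dim_{E_j}V_{ij}-d(j-i)|\le c$ for all $i\le j$;
\item every element of $D$ has the form $xy^{-1}$ with $x,y\in V_{0j}$ for some $j$.
\end{enumerate}
Its {\sf base} is $E:=E_0$. It is a {\sf ruling} if $V_{ij}$ has dimension $j-i+1$ on each side. We call $D$ {\sf ruled} if it has a ruling whose base satisfies $\Ld E<\Ld D$.

This covers the function fields of quantum $\PP^1$-bundles over bases of smaller dimension. The generic fiber of such a bundle is the non-commutative symmetric algebra $\oplus B_{ij}$ of a rank two bimodule \cite{V2}, \cite{CN2}, and one takes $V_{ij}=y_iB_{ij}y_j^{-1}$, where $0\ne y_j\in B_{0j}$ and $y_0=1$. The division ring of fractions $E(t;\sigma,\delta)$ of an Ore extension is ruled whenever its lower transcendence degree is finite: let $V_{ij}$ consist of the polynomials of degree $\le j-i$, and use \ref{sect.Ld}(4).

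Consider a curve fibration, and let $b=xy^{-1}$ with $x,y\in V_{0i}$. For $j\ge i$, the right $E_j$-subspace
\begin{equation}
\label{eq.denom}
V_{0j}(b):=\{a\in V_{0j}\;|\;ba\in V_{0j}\}
\end{equation}
contains $yV_{ij}$, so its codimension in $V_{0j}$ is bounded independently of $j$. Hence, if $\Phi\subset D$ is finite and $j\gg0$, there is a non-zero $a\in V_{0j}$ such that $\Phi a\subset V_{0j}$. Since $V_{0j}a^{-1}$ is a finite $E$-$aE_ja^{-1}$-bimodule, $D$ is fibered over $E$.

\subsection{Two kinds of crossed product}
\label{sect.crossed}
Let $\Lambda$ be a free abelian group of rank $r\ge2$, and write $\Lambda_\QQ=\Lambda\otimes\QQ$. Throughout,
$$K*\Lambda=\bigoplus_{\gamma\in\Lambda}Kt^\gamma$$
is a crossed product of one of the following types.
\begin{enumerate}
\item[(T)] $K=\CC$ and $t^\gamma t^\delta=Q(\gamma,\delta)t^\delta t^\gamma$. We require the subgroup $Q(\Lambda,s)\subset\CC^\times$ to have rank $\ge2$ for every non-zero $s\in\Lambda$. In this case we put $g=0$.
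\item[(A)] $K=\CC(A)$, where $A$ is an abelian variety of dimension $g\ge1$, and we are given a homomorphism $\gamma\mapsto\tau_\gamma$ from $\Lambda$ to $A$. The multiplication is
$$t^\gamma t^\delta=t^{\gamma+\delta},\qquad t^\gamma f=\gamma(f)t^\gamma,\qquad\hbox{where }\gamma(f)(z)=f(z+\tau_\gamma).$$
We require $\ZZ\tau_\gamma$ to be Zariski dense in $A$ for every non-zero $\gamma$.
\end{enumerate}
In both cases $K*\Lambda$ is a noetherian domain. We write $\Delta$ for its division ring of fractions and set $n=g+r$.

An automorphism $\phi$ of $K*\Lambda$ is {\sf monomial} if $\phi(Kt^\gamma)=Kt^{\phi\gamma}$ for all $\gamma$, where $\gamma\mapsto\phi\gamma$ is an automorphism of $\Lambda$.

\subsection{The method}
Each total order on $\Lambda$ gives a valuation $\Delta^\times\to\Lambda$. The values taken on the base of a ruling span a hyperplane in $\Lambda_\QQ$. The main point, proved in section \ref{sect.wall}, is that this hyperplane does not change when the order crosses a wall. It is therefore independent of the order, and so is preserved by every monomial automorphism that fixes the base.

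The use of valuations to distinguish function fields is due to Artin \cite{A}. The study of initial terms with respect to a varying order goes back to Bergman \cite{B}, and was developed for crossed products by Brookes and Groves \cite{BG}. The condition in (T) rules out the mutations of \cite{FG}, under which initial exponents do jump across a wall.

\section{Initial terms}

By an {\sf order} on a lattice we mean a total order compatible with addition.

Let $\Lambda_0\subset\Lambda$ be a direct summand, and fix an order on $\Lambda/\Lambda_0$. The domain $K*\Lambda$ is graded by this ordered group. The lowest degree and the lowest homogeneous component of a non-zero element extend multiplicatively to a valuation $\Delta^\times\to\Lambda/\Lambda_0$ and an {\sf initial term} map from $\Delta^\times$ to
$$\gr\Delta=\bigoplus_{\gamma\in\Lambda/\Lambda_0}\Delta_0t^\gamma,$$
where $\Delta_0$ is the division ring of fractions of $K*\Lambda_0$.

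For a subspace $W\subset\Delta$, let $\gr W$ be the span of the initial terms of its non-zero elements. If $W$ is finite dimensional over $\CC$, then $\dim\gr W=\dim W$. If $E$ is a division subalgebra, then $\gr E$ is a graded division ring. Elements whose initial terms are independent over $\gr E$ are independent over $E$. Therefore, for a left or right $E$-subspace $W$,
\begin{equation}
\label{eq.rank}
\operatorname{rank}_{\gr E}\gr W\le\dim_EW.
\end{equation}

In this section $\Lambda_0=0$, and we fix an order $\prec$ on $\Lambda$. We write $\nu$, or $\nu_\prec$, for the valuation, so $\init(a)\in K^\times t^{\nu(a)}$. We define
$$\Lambda_E:=\nu(E^\times),\qquad S(E)=S(E,\prec):=\QQ\Lambda_E\subset\Lambda_\QQ,\qquad K_E:=(\gr E)_0\subset K.$$
We say that $E$ is {\sf large at $\prec$} if $S(E)=\Lambda_\QQ$ and $[K:K_E]<\infty$. By (\ref{eq.rank}), a division subalgebra of finite index in $\Delta$ is large at every order.

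\begin{lemma}
\label{lem.large}
If $E$ is large at $\prec$, then $\Ld E=n$ and the center of $E$ is $\CC$.
\end{lemma}
\begin{pf}
Since $\gr(VW)\supset\gr V\gr W$, an inequality (\ref{eq.VDI}) for $\gr E$ gives the same inequality for $E$. As $\gr E$ is an $r$-fold iterated skew Laurent extension of $K_E$, it follows from section \ref{sect.Ld} that $\Ld E\ge g+r$.

For the reverse inequality it is enough to show that $\Ld(K*\Lambda)\le n$. In type (T) this holds because the GK dimension is $r$. In type (A), fix an ample divisor $H$ on $A$ and a basis for $\Lambda$, and put
$$U_N=H^0(A,\cO(NH))\subset K,\qquad W_N=\bigoplus_{\gamma\in[-N,N]^r}t^\gamma U_N.$$
Then $\dim W_N$ has order $N^n$. Fix $f\in K^\times$. If $f'$ is a translate of $f$ with polar divisor $P$, then $f'H^0(\cO(NH-P))\subset U_N$. By Riemann--Roch, $\dim (U_N+f'U_N)/U_N=O(N^{g-1})$, uniformly in the translate. Therefore $\dim VW_N-\dim W_N=O(N^{n-1})$ for every finite dimensional $V\subset K*\Lambda$ containing $1$. Thus $\Ld(K*\Lambda)\le n$.

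Let $z\ne0$ be central in $E$. Then $\init(z)=ct^\gamma$ commutes with $\gr E$. In type (T) this makes $Q(\Lambda,\gamma)$ finite, so $\gamma=0$. In type (A), $\gamma$ fixes $K_E$, so $\tau_\gamma$ has finite order and again $\gamma=0$; moreover $c$ is fixed by $\Lambda_E$, so $c\in\CC$. If the central element $z-c$ were non-zero it would have positive value, which we have just excluded. Hence $z=c$.
\end{pf}

\begin{lemma}
\label{lem.commens}
If there is a finite $E$-$E'$-bimodule $W$ in $\Delta$, then $S(E)=S(E')$.
\end{lemma}
\begin{pf}
By (\ref{eq.rank}), the set $\nu(W-\{0\})$ is a finite union of cosets of $\Lambda_E$. It contains a coset of $\Lambda_{E'}$, so $S(E')\subset S(E)$. The other inclusion follows by symmetry.
\end{pf}

\begin{lemma}
\label{lem.residue}
Suppose that $K*\Lambda$ has type {\rm (A)}. Let $W$ be a finite $E$-$E'$-bimodule in $\Delta$ such that $U:=(\gr W)_0$ contains $1$ and a transcendence basis for $K$. If $S(E)\ne0$, then each of $K_E$ and $K_{E'}$ is the function field of the quotient of $A$ by a finite subgroup.
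\end{lemma}
\begin{pf}
By Lemma \ref{lem.commens}, there are $e\in E$ and $e'\in E'$ having the same value $\gamma\ne0$. Taking initial terms in $eEe^{-1}=E$, $e'E'e'^{-1}=E'$, and $eWe'^{-1}=W$, we see that $\gamma$ preserves $K_E$ and $K_{E'}$, and that
\begin{equation}
\label{eq.U}
h\,\gamma(U)=U\quad\hbox{for some }h\in K^\times.
\end{equation}
By (\ref{eq.rank}), $U$ is finite dimensional over both $K_E$ and $K_{E'}$. The rest of the argument is the same for the two fields, so we give it for $K_E$.

Let $Z\subset A\times A$ be the closure of the reduced scheme $\operatorname{Spec}(K\otimes_{K_E}K)$. It is stable under translation by $(\tau_\gamma,\tau_\gamma)$, and hence under the whole diagonal. Thus $Z=\{(z,z+b)\;|\;z\in A,\ b\in F\}$ for some closed set $F\subset A$. An element $f\in K$ belongs to $K_E$ if and only if $f\otimes1=1\otimes f$ on $Z$, that is, if and only if $f$ is invariant under translation by $F$. So $K_E=\CC(A/B)$ for a closed subgroup $B$. Let $B^0$ be its identity component.

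Let $u_1,\ldots,u_m$ be a $K_E$-basis for $U$. For general $z\in A$, the functions $b\mapsto u_i(z+b)$ define a linear system on $B^0$. Let $M_z$ be the line bundle of its moving part. Then $z\mapsto M_z$ is a rational map from $A$ to $\Pic B^0$. By (\ref{eq.U}), it is invariant under translation by $\tau_\gamma$, so it is constant. But $M_{z+b}$ is the pullback of $M_z$ under translation by $b\in B^0$. Thus $M_z$ is translation invariant and has a non-zero section, so it is trivial. The ratios $u_i/u_j$ are therefore $B^0$-invariant. Since $1\in U$, every element of $U$ is $B^0$-invariant. Since $U$ contains a transcendence basis, $B^0=0$.
\end{pf}

\begin{corollary}
\label{cor.full}
Let $D\subset\Delta$ have finite index, and suppose that $D$ is fibered over $E$. If $S(E)=\Lambda_\QQ$, then $E$ is large at $\prec$.
\end{corollary}
\begin{pf}
There is nothing to prove in type (T). In type (A), $K$ is finite over $K_D$, so there is a bimodule $W\subset D$ to which Lemma \ref{lem.residue} applies.
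\end{pf}

The next result says that the base of a curve fibration misses at most one direction in $\Lambda$.

\begin{lemma}
\label{lem.curve}
Let $D\subset\Delta$ have finite index. If $E$ is the base of a curve fibration of $D$, then $\dim S(E)\ge r-1$.
\end{lemma}
\begin{pf}
Suppose not. Then there are $b_1,b_2\in D$ whose values $\gamma_1,\gamma_2$ are linearly independent modulo $S(E)$. By Lemma \ref{lem.commens}, $S(E_j)=S(E)$ for all $j$. Let $T_j$ be the image of $\nu(V_{0j}-\{0\})$ in $\Lambda/\Lambda_{E_j}$. It is a finite set. Choose $l$ such that the subspace $V_{0j}(b_1)$ in (\ref{eq.denom}) has codimension $\le l$ for all $j\gg0$.

Call $x\in T_j$ terminal if $x+\gamma_1\notin T_j$. No non-zero element of $V_{0j}(b_1)$ has its value in a terminal class. Choose one element of $V_{0j}$ with value in each terminal class. Every non-trivial right $E_j$-linear combination of these has its value in a terminal class, so they are independent modulo $V_{0j}(b_1)$. There are thus at most $l$ terminal classes. Every coset of $\ZZ\gamma_1$ that meets $T_j$ contains a terminal class, so $T_j$ meets at most $l$ such cosets.

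On the other hand, for $j\gg0$ there is a non-zero $a$ such that $a,b_2a,\ldots,b_2^la$ all lie in $V_{0j}$. Their values lie in $l+1$ different cosets of $\ZZ\gamma_1$. This is a contradiction.
\end{pf}

\section{Crossing a wall}
\label{sect.wall}

Throughout this section $s\in\Lambda$ is a primitive vector, and we fix an order on $\Lambda/\ZZ s$. We identify $\Lambda/\ZZ s$ with a complement to $\ZZ s$ in $\Lambda$. We write $v$, $\init_v$, and $\gr_v$ for the associated valuation, initial term, and graded object. Put $x=t^s$. The residue ring $\Delta_0$ is $\CC(x)$ in type (T), and is the skew rational function field $K(x;s)$ in type (A).

There are two orders on $\Lambda$ that refine the given one: $\prec_+$, for which $s$ is positive, and $\prec_-$, for which it is negative. We call them {\sf adjacent}, and write $\nu_+$ and $\nu_-$ for their valuations. The initial term of $a$ for $\prec_+$ is the leading term of $\init_v(a)$ at $x=0$, and that for $\prec_-$ is its leading term at $x=\infty$. In particular,
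\begin{equation}
\label{eq.mods}
\nu_+(a)\equiv\nu_-(a)\equiv v(a)\pmod{\ZZ s}.
\end{equation}

\begin{proposition}
\label{prop.wall}
Let $D\subset\Delta$ have finite index, and suppose that $D$ is fibered over $E$. If $s$ belongs to neither $S(E,\prec_+)$ nor $S(E,\prec_-)$, then $\nu_+(a)=\nu_-(a)$ for all $a\in E^\times$.
\end{proposition}
\begin{pf}
If $a\in E^\times$ and $v(a)=0$, then $\nu_+(a)=\nu_-(a)=0$ by hypothesis. Thus the non-zero elements of $E^0:=(\gr_vE)_0\subset\Delta_0$ have order zero at $x=0$ and at $x=\infty$. By Lemma \ref{lem.commens}, the same is true of $E'^0:=(\gr_vE')_0$ whenever there is a finite $E$-$E'$-bimodule in $\Delta$.

Now fix $a\in E^\times$ with $v(a)\ne0$. We treat the two types separately.

\smallskip
{\it Type {\rm (T)}.} Here $E^0=\CC$, because if $f\in E^0$ were non-constant, then $f-f(0)$ would have positive order at $0$. For $f\in\CC(x)^\times$, let $d(f)$ be the number of zeros of $f$ in $\CC^\times$ minus the number of poles there, and let $p(f)$ be the product of those zeros divided by the product of those poles, all counted with multiplicity. If $\init_v(a)=f(x)t^\gamma$, then $\nu_-(a)-\nu_+(a)=d(f)s$. We must show that $d(f)=0$.

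Choose a finite $E$-$E'$-bimodule $W\subset D$ containing $1$ and elements whose $v$-values $\delta_1,\ldots,\delta_{r-1}$ generate a subgroup of finite index in $\Lambda/\ZZ s$. We may replace $a$ by a power, so by Lemma \ref{lem.commens} we may assume that there is $a'\in E'$ with $\init_v(a')=f'(x)t^\gamma$ for some $f'\in\CC(x)^\times$.

Let $\delta\in\{0,\delta_1,\ldots,\delta_{r-1}\}$. By (\ref{eq.rank}), the non-zero space $(\gr_vW)_\delta$ is finite dimensional over $E^0=\CC$. The operator $w\mapsto\init_v(a)\,w\,\init_v(a')^{-1}$ on it therefore has an eigenvector $h(x)t^\delta$. Writing $q_\gamma=Q(\gamma,s)$, we obtain
$$f(x)h(q_\gamma x)=c\,h(x)f'(q_\delta x)$$
for some $c\in\CC^\times$. Applying $d$ and $p$ gives $d(f')=d(f)$ and
$$q_\delta^{\,d(f)}=q_\gamma^{\,d(h)}\,p(f')/p(f).$$
The case $\delta=0$ shows that $p(f')/p(f)$ is a power of $q_\gamma$. Hence each $q_{\delta_i}^{\,d(f)}$ is a power of $q_\gamma$. Since $Q(\Lambda,s)$ has rank $\ge2$, this forces $d(f)=0$.

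\smallskip
{\it Type {\rm (A)}.} Since $D$ is large at $\prec_+$, there is $b\in D$ with $\nu_+(b)=ms$ for some integer $m\ne0$. Choose a finite $E$-$E'$-bimodule $W\subset D$ that contains $1$ and $b$, and satisfies the hypothesis of Lemma \ref{lem.residue} for $\prec_+$.

Evaluation at $x=0$ and at $x=\infty$ gives two embeddings $\iota_\pm:E^0\to K$. By Lemma \ref{lem.residue}, applied to the image of $\iota_+$, we have $E^0=\CC(P)$ for an abelian variety $P$ of dimension $g$. The embeddings $\iota_\pm$ come from dominant rational maps $\pi_\pm$ from $A$ to $P$. Each $\pi_\pm$ is therefore an isogeny $\alpha_\pm$ followed by a translation. In the same way $E'^0=\CC(P')$, and its two embeddings in $K$ come from maps $\rho_\pm:A\to P'$, each an isogeny $\beta_\pm$ followed by a translation. We will show that $\alpha_+$ and $\alpha_-$ are proportional over $\QQ$.

By (\ref{eq.rank}), $W^0:=(\gr_vW)_0\subset\Delta_0$ is a module of finite length over the commutative ring $E^0\otimes_\CC E'^0$. We compute its support in two ways. Filter it by order at $x=0$. There are finitely many non-zero slices, and they are subspaces of $Kx^j$ for $j$ in a set $J_+$ that contains $0$ and $m$. The element $e\otimes e'$ acts on $Kx^j$ as multiplication by the function $z\mapsto e(\pi_+(z))\,e'(\rho_+(z+j\tau_s))$. Filtering by order at $x=\infty$ gives a set $J_-$ with the analogous property. Put
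$$Z_j^\pm:=\{(\pi_\pm(z),\rho_\pm(z+j\tau_s))\;|\;z\in A\}\subset P\times P'.$$
For either choice of sign, the support of $W^0$ consists of the generic points of the $Z_j^\pm$ with $j\in J_\pm$. Hence
\begin{equation}
\label{eq.supp}
\{Z_j^+\;|\;j\in J_+\}=\{Z_j^-\;|\;j\in J_-\}.
\end{equation}

Now $Z_j^\pm=Z_0^\pm+(0,j\beta_\pm\tau_s)$ is a coset of the abelian subvariety $(\alpha_\pm,\beta_\pm)(A)$. By (\ref{eq.supp}), these two abelian subvarieties are equal, say to $B$. It follows that $\alpha_+\beta_+^{-1}=\alpha_-\beta_-^{-1}$ in $\Hom(P',P)\otimes\QQ$. Again by (\ref{eq.supp}), there are integers $i$ and $m'$ such that $Z_0^+=Z_i^-$ and $Z_m^+=Z_{i+m'}^-$. Subtracting, we get
$$\bigl(0,(m\beta_+-m'\beta_-)\tau_s\bigr)\in B.$$
The group $B\cap(0\times P')$ is finite because $\alpha_+$ is an isogeny. Since $\ZZ\tau_s$ is dense in $A$, we conclude that $m\beta_+=m'\beta_-$, and therefore
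\begin{equation}
\label{eq.prop}
m\alpha_+=m'\alpha_-.
\end{equation}

Finally, put $\gamma_\pm=\nu_\pm(a)$. Conjugation by $\init_v(a)$ is an automorphism $\theta$ of $E^0$, and $\iota_\pm\circ\theta=\gamma_\pm\circ\iota_\pm$. Thus $\theta$ is induced by the translation of $P$ by $\alpha_+(\tau_{\gamma_+})$, and also by the translation by $\alpha_-(\tau_{\gamma_-})$. These two points are therefore equal. By (\ref{eq.prop}), the isogeny $\alpha_-$ kills $\tau_{m'\gamma_+-m\gamma_-}$. This point has finite order, so $m'\gamma_+=m\gamma_-$. Reducing modulo $\ZZ s$ and using $v(a)\ne0$ gives $m'=m$. Hence $\gamma_+=\gamma_-$.
\end{pf}

\section{Fibrations and sublattices}

We now let the order vary. The set of orders on $\Lambda$ is a closed subset of $\{\pm\}^{\Lambda-\{0\}}$, so it is compact (cf. \cite{Si}).

\begin{proposition}
\label{prop.const}
Let $D\subset\Delta$ have finite index, and suppose that $D$ is fibered over $E$. If the dimension of $S(E,\prec)$ is independent of $\prec$, then so is the subspace $S(E,\prec)$. In that case it is stable under every monomial automorphism that fixes $E$ pointwise.
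\end{proposition}
\begin{pf}
For a fixed $a\in\Delta^\times$, the value $\nu_\prec(a)$ depends only on the signs that $\prec$ gives to finitely many lattice vectors. Hence elements of $E$ whose values form a basis for $S(E,\prec)$ have the same values at all nearby orders. Because the dimension is constant, $S(E,\prec)$ is locally constant. By compactness, there are finitely many primitive vectors $s_1,\ldots,s_N$ whose signs determine $S(E,\prec)$.

The signs that an order gives to the $s_i$ are also given by a real linear form, since otherwise a sum of positive vectors would be zero. Conversely, a general linear form defines an order. So $S(E,\prec)$ is a function on the set of chambers of the arrangement of hyperplanes $s_i^\perp$ in $\Hom(\Lambda,\RR)$. It suffices to show that this function agrees on two chambers that share a wall, say in $s^\perp$.

A general point of the wall is injective on $\Lambda/\ZZ s$, so defines an order on that group. The adjacent orders $\prec_+$ and $\prec_-$ belong to the two chambers. By (\ref{eq.mods}), the subspaces $S_\pm:=S(E,\prec_\pm)$ have the same image in $\Lambda_\QQ/\QQ s$. They also have the same dimension, so $s$ belongs to both or to neither. In the first case each is the preimage of their common image. In the second case $S_+=S_-$ by Proposition \ref{prop.wall}.

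A monomial automorphism $\phi$ transports an order $\prec$ to an order $\prec'$ such that $\nu_{\prec'}(\phi(a))=\phi\nu_\prec(a)$. If $\phi$ fixes $E$ pointwise, then $\phi S(E,\prec)=S(E,\prec')=S(E,\prec)$.
\end{pf}

\begin{theorem}
\label{thm.main}
Let $G$ be a finite group of monomial automorphisms of $K*\Lambda$ that stabilizes no hyperplane in $\Lambda_\QQ$. Let $D$ be a division subalgebra of finite index in $\Delta^G$.
\begin{enumerate}
\item The center of $D$ is $\CC$, and $\Ld D=n$.
\item $D$ has no curve fibration whose base $E$ is finite over its center or satisfies $\Ld E<n$. In particular, $D$ is not ruled.
\item $D$ is not isomorphic to $E(t;\sigma,\delta)$ for any division algebra $E$.
\item Suppose that $r=2$. If $D$ is fibered over $E$ and $\Ld E<n$, then $E$ is a commutative field of transcendence degree at most $n-2$.
\end{enumerate}
\end{theorem}
\begin{pf}
(1) The fixed ring of a finite group acting on a division ring has finite index \cite{M}, so $D$ has finite index in $\Delta$. Now apply Lemma \ref{lem.large}.

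(2) Suppose that $E$ is such a base. By Lemma \ref{lem.large}, $E$ is not large at any order. By Corollary \ref{cor.full} and Lemma \ref{lem.curve}, $S(E,\prec)$ is a hyperplane for every $\prec$. By Proposition \ref{prop.const}, it is stable under $G$, contrary to hypothesis.

(3) As noted in section \ref{sect.rulings}, such a division algebra would be ruled.

(4) As in (2), $S(E,\prec)\ne\Lambda_\QQ$ for every $\prec$. By Proposition \ref{prop.const}, it cannot be a line for every $\prec$. So $S(E,\prec)=0$ for some order, and taking initial terms embeds $E$ in $K$.
\end{pf}

Part (3), applied to all subalgebras of finite index, shows that $\Delta^G$ is not stratiform in the sense of Schofield \cite{S}: it cannot be reached from $\CC$ by a chain of finite extensions and Ore extensions. By contrast, every commutative function field is finite over a purely transcendental one.

\begin{remark}
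Some condition on hyperplanes is needed. Suppose that $G$ fixes a surjection $\Lambda\to\ZZ$ with kernel $\Lambda_0$. Then $G$ acts on the $\ZZ$-graded ring $\Delta_0[t^{\pm1};\sigma]\subset\Delta$. The fixed ring is a graded division ring whose ring of fractions is $\Delta^G$ \cite{M}. It is therefore a skew Laurent ring over $\Delta_0^G$, and $\Delta^G$ is ruled.
\end{remark}

\section{Applications to quantum projective space bundles}

Let $\omega$ be a primitive cube root of unity, and let $C$ be the elliptic curve $\CC/\ZZ[\omega]$. Fix $n\ge3$, put $A=C^{n-2}$, and let $G=\ZZ/3$ act on $A$ through multiplication by $\omega$. Let $Y$ be the orbifold $[A/G]$, that is, the quasi-scheme for which $\Mod Y$ is the category of $G$-equivariant quasi-coherent sheaves on $A$. When $n=3$, $Y$ is the weighted projective line of type $(3,3,3)$ \cite{GL}.

Choose a point $\tau\in A$ whose coordinates are linearly independent over $\ZZ[\omega]$. Define the graded $\cO_A$-bimodule algebra
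$$\cB=\cO_A[x_0,x_1,x_2],\qquad x_ix_j=x_jx_i,\qquad x_i\,f(z)=f(z+\omega^i\tau)\,x_i.$$
Each $\cO_Ax^\alpha$ is the invertible bimodule of a translation. The usual leading monomial proof of the Hilbert basis theorem therefore shows that $\cB$ is noetherian. Let $\cE_q$ be the sum of the $\cO_Ax^\alpha$ over the square-free monomials of degree $q$. The Koszul complex
\begin{equation}
\label{eq.koszul}
0\to\cE_3\otimes\cB(-3)\to\cE_2\otimes\cB(-2)\to\cE_1\otimes\cB(-1)\to\cB\to\cO_A\to0
\end{equation}
is exact, because in each multi-degree it is the corresponding piece of the ordinary Koszul complex tensored with an invertible bimodule. The same holds on the other side. Thus $\Projnc\cB$ is a quantum $\PP^2$-bundle over $A$ in the sense of \cite[Definition 5.6]{MS}.

The group $G$ acts on $\cB$, and on (\ref{eq.koszul}), by $f(z)\mapsto f(\omega^{-1}z)$ and $x_i\mapsto x_{i+1}$. Hence $-\otimes\cB$ makes sense on $\Mod Y$, and defines a flat, noetherian, connected, graded $Y$-algebra $\cB_Y$ having the same Koszul resolutions. We call
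$$X:=\Projnc\cB_Y$$
a quantum $\PP^2$-bundle over $Y$. Its generic fiber is the graded ring $K[x_0,x_1,x_2]^G$, where $K=\CC(A)$. By Galois descent, the degree $m$ component of this ring has dimension $\binom{m+2}{2}$ over the commutative field $K^G$ on each side. The construction is modeled on the quantum ruled surfaces that arise from an elliptic curve modulo an involution \cite{V1}.

The quasi-scheme $X$ is smooth, in the sense that it has finite homological dimension. Indeed, every graded $\cB_Y$-module $M$ has a Koszul resolution by the induced modules $M\otimes\cE_q\otimes\cB_Y(-q)$, so \cite[Lemma 3.2]{MS} shows that $\GrMod\cB_Y$ has finite homological dimension. Torsion modules are closed under essential extensions, so the quotient functor preserves injectives and the bound passes to $\Mod X$.

\begin{theorem}
\label{thm.bundle}
Let $D$ be the function field of the quantum $\PP^2$-bundle $X$, or any division subalgebra of finite index in it. Then $D$ has center $\CC$ and $\Ld D=n$, and $D$ is not ruled. If $D$ is fibered over a division algebra $E$ with $\Ld E<n$, then $E$ is a commutative field of transcendence degree at most $n-2$.
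\end{theorem}
\begin{pf}
Let $\Lambda=(1-\omega)\ZZ[\omega]$ and $\tau_\gamma=\gamma\tau$. The degree zero part of $K[x_0^{\pm1},x_1^{\pm1},x_2^{\pm1}]$ is $K*\Lambda$, with $x_ix_j^{-1}=t^{\omega^i-\omega^j}$. Every proper closed subgroup of $A$ is killed by a non-zero homomorphism $A\to C$. By the choice of $\tau$, no such homomorphism kills $\gamma\tau$ when $\gamma\ne0$. So $K*\Lambda$ has type (A), with $g=n-2$ and $r=2$.

The function field of $X$ is $\Delta^G$. The group $G$ acts by monomial automorphisms, and it acts on $\Lambda_\QQ=\QQ(\omega)$ through multiplication by $\omega$, so it stabilizes no line. Theorem \ref{thm.main} now gives the result.
\end{pf}

\begin{remark}
The Grothendieck group gives no hint of this. By (\ref{eq.koszul}) and \cite[Theorem 4.4]{MS}, $K_0(X)$ is the cokernel of the operator $\sum(-1)^q(-\otimes\cE_q)T^q$ on $K_0(Y)[T,T^{-1}]$. Its first and last coefficients are invertible, so $K_0(X)\cong K_0(Y)^3$, exactly as for a commutative $\PP^2$-bundle.
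\end{remark}

\section{Cyclic quotients of quantum projective spaces}

Our last goal is an example that is projective in the sense of Artin and Zhang \cite{AZ}. Let $\ell\ge5$ be a prime, and let $q_1,\ldots,q_{(\ell-1)/2}\in\CC^\times$ be multiplicatively independent. Let $R$ be the skew polynomial ring with degree one generators $x_i$, $i\in\ZZ/\ell$, and relations
$$x_ix_{i+j}=q_j\,x_{i+j}x_i,\qquad 1\le j\le(\ell-1)/2.$$
Let $G=\ZZ/\ell$ act on $R$ by $x_i\mapsto x_{i+1}$. The fixed ring $R^G$ is a noetherian connected graded domain over which $R$ is a finite module \cite{M}, so $\GKdim R^G=\ell$.

First we check that the quotient is smooth. For the method, compare \cite{MU}.

\begin{lemma}
\label{lem.smooth}
$\Projnc R^G$ has finite homological dimension.
\end{lemma}
\begin{pf}
Let $e\in R*G$ be the averaging idempotent, so $e(R*G)e\cong R^G$. We will show that the ideal $(e)$ has finite codimension. It then follows that $M\mapsto Me$ induces an equivalence between $\Projnc(R*G)$ and $\Projnc R^G$. This proves the lemma, because $R*G$ has finite global dimension.

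Let $J\subset\ZZ/\ell$ be non-empty. If a monomial $x^\alpha$ is central in the quantum torus generated by $\{x_i^{\pm1}\;|\;i\in J\}$, then $\alpha_{i+j}=\alpha_{i-j}$ for all $i\in J$ and all $j$. When $|J|\ge2$ this forces $\alpha$ to be constant on $\ZZ/\ell$. So for every $J$ the only central monomial of degree zero is $1$, and the torus has no non-zero proper $\ZZ$-graded ideal. Hence every graded prime ideal of $R$ is generated by a subset of the variables.

Suppose that $(e)$ has infinite codimension. Let $P\supset(e)$ be maximal among the graded ideals of infinite codimension. It is prime, so $P\cap R$ is the intersection of the $G$-conjugates of a graded prime $\mathfrak p\ne R_{>0}$ of $R$. Put $\bar R=R/(P\cap R)$, and let $F$ be its Goldie quotient ring. If $\mathfrak p\ne0$, then $G$ permutes its conjugates freely, so $F*G$ is simple. If $\mathfrak p=0$, then $G$ acts on the division ring $F$ by outer automorphisms, because inner automorphisms preserve initial exponents; so again $F*G$ is simple. In either case every non-zero ideal of $\bar R*G$ has non-zero intersection with $\bar R$. Therefore $P=(P\cap R)*G$. But this ideal does not contain $e$.
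\end{pf}

\begin{theorem}
\label{thm.graded}
The noetherian connected graded domain $R^G$ has GK dimension $\ell$, and $\Projnc R^G$ is smooth. Its function field has center $\CC$ and lower transcendence degree $\ell-1$, and no division subalgebra of finite index in it is ruled.
\end{theorem}
\begin{pf}
Only the last sentence remains to be proved. The degree zero part of $R[x_0^{-1},\ldots,x_{\ell-1}^{-1}]$ is a crossed product $\CC*\Lambda$, where $\Lambda=\{\alpha\in\ZZ^{\ZZ/\ell}\;|\;\sum\alpha_i=0\}$. Let $\zeta$ denote the cyclic shift $(\zeta\alpha)_i=\alpha_{i-1}$ on $\Lambda$. It makes $\Lambda_\QQ$ a one-dimensional vector space over the cyclotomic field $\QQ(\zeta)$, so $G$ acts irreducibly on $\Lambda_\QQ$. In terms of the dot product, the commutation rule is
$$Q(\alpha,\beta)=\prod_jq_j^{\,\beta\cdot(\zeta^j-\zeta^{-j})\alpha}.$$
Since $\ell\ge5$, the element $\zeta+\zeta^{-1}$ is not rational. So for $\alpha\ne0$ the vectors $(\zeta-\zeta^{-1})\alpha$ and $(\zeta^2-\zeta^{-2})\alpha$ are linearly independent. The dot product is non-degenerate on $\Lambda_\QQ$, so $Q(\alpha,\Lambda)$ has rank $\ge2$. Thus $\CC*\Lambda$ has type (T).

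The function field of $\Projnc R^G$ is $\Delta^G$, and $G$ acts by monomial automorphisms, so Theorem \ref{thm.main} applies.
\end{pf}

When all the $q_j$ equal $1$, the action of $G$ can be diagonalized and $\PP^{\ell-1}/G$ is a toric variety. Likewise, when $\tau=0$ and $n=3$, the bundle in Theorem \ref{thm.bundle} is birational to $\PP^1\times\PP^2$. So a rational variety can lose all its rulings under quantization.

Each of our function fields does have a finite extension that is ruled, namely $\Delta$. The examples therefore leave room for a weaker form of Artin's dichotomy in higher dimensions, in which one asks only that a function field with trivial center become ruled after a finite extension. We do not know whether that is true.

\end{document}
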